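\documentclass[10pt,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{Quadratic convergence of the Gauss-Newton method for phaseless
recovery: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the theorem of Gao and Xu that a
Gauss-Newton step with fresh Gaussian measurements squares the error in
phaseless recovery. The proof has two parts. An exact identity reduces the
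theorem to a lower bound for the Jacobian. That bound needs checking in only
finitely many directions, each orthogonal to $n-1$ rows of the Jacobian and
independent of the other rows, and in each direction Markov's inequality
suffices. No net, truncation or result of random matrix theory is used. The
argument recovers the original constants, needs $50n$ measurements per step
in place of $O(n\log n)$, and also applies to complex signals.
\end{abstract}
\begin{IEEEkeywords}
phase retrieval, Gauss-Newton method, quadratic convergence, smallest
singular value.
\end{IEEEkeywords}

\section{Introduction}

\subsection{Phaseless Recovery Problem}
\IEEEPARstart{P}{haseless} recovery asks for a signal $z$, up to a unimodular
factor, given sensing vectors $a_j\in\C^n$ and the intensities
\[
y_j=|a_j^*z|^2,\qquad j=1,\ldots,m.
\]
For Gaussian $a_j$, alternating minimization \cite{NJS} and Wirtinger flow
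\cite{WF} converge linearly from a good initial guess. Gao and Xu
\cite[Theorem III.1]{GX} obtained a quadratic rate for the Gauss-Newton method
when $z$ is real and every step uses $O(n\log n)$ fresh measurements. Their
proof integrates the Hessian of the loss along the segment from the iterate to
$z$. It needs a Lipschitz bound for each of two parts of the Hessian and a
lower bound for the Jacobian. All three are derived from the matrix
concentration inequality \cite[Lemma 7.4]{WF}, which itself rests on
truncation and a net argument.

Huang \cite{Huang} later treated complex signals without re-sampling by a
leave-one-out analysis. That result uses $O(n\log^3n)$ measurements, and its
error recursion has an additional small linear term. The work closest to ours
is that of Huang and Wang \cite{HW}, who prove a one-step quadratic bound for
coded diffraction patterns with $O(\log^2n)$ masks. They expand the residual
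exactly \cite[Eq.~(6.21)]{HW}, and we use the same identity, which is
(\ref{eq:identity}) below.

This identity makes the Lipschitz bounds unnecessary. It leaves the main
probabilistic task, which is to bound the smallest singular value of the
Jacobian. Besides matrix concentration, one could appeal to general lower
bounds for matrices with independent rows. These are proved by the barrier
method \cite{SV}, by empirical process theory \cite{KM}, or by PAC-Bayesian
inequalities \cite{Oliveira,Mourtada}, and they already hold with $O(n)$ rows.

\subsection{Our contribution}
We show that none of these tools is needed. For an $m\times n$ matrix $J$ of
rank $n$, the minimum of $\|Jv\|_1$ over the Euclidean unit sphere is attained
at a vector orthogonal to $n-1$ independent rows. Hence the matrix itself
supplies a finite set of test directions. Unlike a net, this set contains an
exact minimizer, so there is no approximation error to control and no need for
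an upper bound on $J$. The whole proof then consists of the exact identity,
this observation, one explicit density and two applications of Markov's
inequality. For $m\ge50n$ it gives, with high probability,
\[
\dist(x_{k+1},z)\le\frac{7}{\|x_k\|}\dist^2(x_k,z),
\]
which contains the theorem of Gao and Xu.

The description of the $\ell_1$ minimizers is due to Sp\"ath and Watson
\cite{SW} (see also \cite{TV}), and we include its short proof. Taking a union
bound over candidates determined by a few samples, and testing each on the
remaining samples, is the sample compression argument of Littlestone and
Warmuth \cite{LW}. Our contribution is to use these two ideas to bound the
Jacobian.

\subsection{Notations}
We write $\|\cdot\|$ for the Euclidean norm and $\|\cdot\|_1$ for the $\ell_1$
norm. The letters $C$ and $c$ stand for absolute constants. By \emph{Gaussian
measurements} we mean independent vectors
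$a_j\sim\mathcal N(0,I/2)+i\mathcal N(0,I/2)$ in $\C^n$. For such a vector $a$
and a fixed $s\in\C^n$, the variable $|a^*s|^2$ is $\|s\|^2$ times a standard
exponential variable, and $a^*s$, $a^*r$ are independent when $s^*r=0$.
Finally, $\dist(x,z)$ is the minimum of $\|x-\omega z\|$ over $\omega=\pm1$
for real signals and over $|\omega|=1$ for complex signals.

\subsection{Organization}
Section \ref{sec:gn} recalls the iteration, states the convergence theorem and
derives its consequences. The theorem is proved in the Appendix. None of the
proofs relies on a cited result.

\section{Gauss-Newton Method}\label{sec:gn}

\subsection{Real-valued signals}
\subsubsection{Gauss-Newton iteration}
At a point $x\in\R^n$, the residual $F\in\R^m$ and its Jacobian
$J\in\R^{m\times n}$ are given by
\begin{equation}\label{eq:FJ}
F_j=|a_j^*x|^2-y_j,\quad
(Jv)_j=2\re\big(\overline{a_j^*x}\;a_j^*v\big).
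\end{equation}
The Gauss-Newton step from $x=x_k$ adds to $x_k$ the minimizer $v$ of
$\|Jv+F\|$. If $J$ is injective, the step is well defined and
\begin{equation}\label{eq:update}
x_{k+1}=x_k-(J^\top J)^{-1}J^\top F.
\end{equation}
In \cite{GX} both $F$ and $J$ carry a factor $1/\sqrt m$, which cancels in
(\ref{eq:update}).

\subsubsection{Convergence Property}
As in \cite{GX} (see Remark III.2 there), the measurements used in a step are
independent of the current iterate.

\begin{theorem}\label{th:main}
Fix $z\in\R^n$ and let $x_k\in\R^n\setminus\{0\}$. Let $a_1,\ldots,a_m$ be
Gaussian measurements independent of $x_k$, with $m\ge50n$. With probability
at least $1-c/m^2$, the step (\ref{eq:update}) is well defined and
\begin{equation}\label{eq:main}
\dist(x_{k+1},z)\le\frac{7}{\|x_k\|}\dist^2(x_k,z).
\end{equation}
\end{theorem}

The main theorem of \cite{GX} is the following special case.

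\begin{corollary}[{\cite[Theorem III.1]{GX}}]\label{cor:GX}
Let $z,x_k\in\R^n$ satisfy $\|z\|=1$ and $\dist(x_k,z)\le\sqrt\delta$, where
$0<\delta\le1/93$. Take $m\ge Cn\log n$ Gaussian measurements independent of
$x_k$. With probability at least $1-c/n^2$,
\[
\dist(x_{k+1},z)\le\beta\dist^2(x_k,z),
\]
where
\[
\beta=\frac{8(7+\frac34\delta)(1+\sqrt\delta)}
{(8-\delta)(1-\sqrt\delta)^2}\le\frac1{\sqrt\delta}.
\]
\end{corollary}
\begin{IEEEproof}
We may take $c\ge1$, so only $n\ge2$ matters. Then $C=50/\log2$ ensures
$m\ge50n$, and Theorem \ref{th:main} applies with
$7/\|x_k\|\le7/(1-\sqrt\delta)\le\beta$. The upper bound on $\beta$ is
arithmetic. Both factors in
\[
\beta\sqrt\delta=\frac{56+6\delta}{8-\delta}\cdot
\frac{\sqrt\delta(1+\sqrt\delta)}{(1-\sqrt\delta)^2}
\]
increase with $\delta$. Since $\sqrt\delta<0.1037$, their product is less than
$7.018\cdot0.14248<1$.
\end{IEEEproof}

Repeating the step gives the convergence of the re-sampled method.

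\begin{corollary}\label{cor:iter}
Let $\|z\|=1$ and $\dist(x_0,z)\le1/9$. Run $T$ steps of (\ref{eq:update}),
each on its own block of $m\ge50n$ Gaussian measurements, the blocks being
independent of one another and of $x_0$. With probability at least
$1-cT/m^2$,
\[
\dist(x_T,z)\le\tfrac18\,(8/9)^{2^T}.
\]
\end{corollary}
\begin{IEEEproof}
Put $d_k=\dist(x_k,z)$ and condition on $x_0$ and the first $k$ blocks. If
$d_k\le1/9$, then $\|x_k\|\ge8/9$, and Theorem \ref{th:main} gives
$8d_{k+1}\le(8d_k)^2$ except with probability $c/m^2$. In particular
$d_{k+1}\le1/9$. Induction and a union bound finish the proof.
\end{IEEEproof}

\begin{remark}
Accuracy $\epsilon$ is thus reached in $O(\log\log\frac1\epsilon)$ steps of
$O(n)$ measurements each. Finding $x_0$ is a separate question, which we do
not revisit. The initialization in \cite[Section II]{GX} provides a suitable
point, with high probability, from $O(n)$ further measurements.
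\end{remark}

\subsection{Complex-valued signals}
For $x,z\in\C^n$, formula (\ref{eq:FJ}) defines a real-linear map
$J:\C^n\to\R^m$ with $J(ix)=0$. The minimizer of $\|Jv+F\|$ is then not
unique, and Gao and Xu proposed to use the one of least norm. Our proof covers
this step as well.

\begin{prop}\label{pr:complex}
For the least-norm step, Theorem \ref{th:main} holds with $z\in\C^n$,
$x_k\in\C^n\setminus\{0\}$ and $m\ge100n$.
\end{prop}

\section{Appendix}

\subsection{Proof of Theorem \ref{th:main}}
We need two lemmas. The first concerns one row of the Jacobian in one
direction.

\begin{lemma}\label{le:density}
Let $a$ be a Gaussian measurement, and let $u,v\in\C^n$ be unit vectors with
$u^*v\in\R$. Then $X=\re(\overline{a^*u}\;a^*v)$ has a density bounded by $1$.
\end{lemma}
\begin{IEEEproof}
The vectors $s=(u+v)/2$ and $r=(u-v)/2$ satisfy $s^*r=0$ and
$\|s\|^2+\|r\|^2=1$. Hence $X=|a^*s|^2-|a^*r|^2$ is distributed as
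$\alpha E-(1-\alpha)E'$, where $\alpha=\|s\|^2$ and $E,E'$ are independent
standard exponentials. The claim is clear for $\alpha\in\{0,1\}$. Otherwise
the density at $t\ge0$ is
\[
\int_0^\infty\frac{e^{-(t+\tau)/\alpha}\,e^{-\tau/(1-\alpha)}}
{\alpha(1-\alpha)}\,d\tau=e^{-t/\alpha}\le1,
\]
and in the same way it is $e^{t/(1-\alpha)}\le1$ at $t<0$.
\end{IEEEproof}

The second lemma passes from one direction to all directions.

\begin{lemma}\label{le:lower}
Let $w_1,\ldots,w_m\in\R^d$ be independent random vectors such that
$w_j^\top v$ has a density bounded by $1$ for every $j$ and every unit vector
$v$. If $m\ge50d$, then with probability at least $1-e^{-m/10}$,
\[
N(v):=\sum_{j=1}^m|w_j^\top v|\ge\frac m8\|v\|
\quad\text{for all }v\in\R^d.
\]
\end{lemma}
\begin{IEEEproof}
Each $w_j$ lies in a given hyperplane with probability zero. So, almost
surely, any $d$ of the $w_j$ are linearly independent. Then $N$ is a norm, and
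each set $I$ of $d-1$ indices determines, up to sign, a unit vector $v_I$
orthogonal to all $w_j$ with $j\in I$.

Let $v$ minimize $N$ on the unit sphere. We claim that $v=\pm v_I$ for some
$I$. If not, $v$ is orthogonal to at most $d-2$ of the $w_j$, and there is a
unit vector $p$ orthogonal to these $w_j$ and to $v$. For small $t>0$, every
$w_j^\top(v\pm tp)$ has the same sign (positive, negative or zero) as
$w_j^\top v$. Together with minimality, this gives
\begin{align*}
2N(v)&=N(v+tp)+N(v-tp)\\
&\ge2\sqrt{1+t^2}\,N(v),
\end{align*}
which is impossible because $N(v)>0$.

It therefore suffices to bound the numbers $N(v_I)$ from below. Fix $I$ and
condition on $(w_j)_{j\in I}$, which fixes $v_I$. The $m-d+1$ variables
$w_j^\top v_I$, $j\notin I$, are then independent, and each satisfies
\[
\E\,e^{-8|w_j^\top v_I|}\le\int_\R e^{-8|t|}\,dt=\frac14.
\]
By Markov's inequality,
\[
\PP\big(N(v_I)\le m/8\big)\le e^m\,\E\,e^{-8N(v_I)}\le4^{d}(e/4)^m.
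\]
By the binomial theorem, the number of sets $I$ is
$\binom m{d-1}\le4^{d}(1+\frac14)^m$. Since $d\le m/50$, the total failure
probability is at most
\[
16^d(5e/16)^m\le e^{3d-0.16m}\le e^{-m/10}.
\]
\end{IEEEproof}

\begin{IEEEproof}[\bf Proof of Theorem \ref{th:main}]
By independence we may treat $x=x_k$ as fixed. Choose the sign of $z$ so that
$h=x-z$ has norm $\dist(x,z)$, and define $q\in\R^m$ by $q_j=|a_j^*h|^2$.
Expanding $y_j=|a_j^*x-a_j^*h|^2$ gives
\begin{equation}\label{eq:identity}
F=Jh-q.
\end{equation}
If $J$ is injective, then (\ref{eq:update}) becomes
$x_{k+1}-z=(J^\top J)^{-1}J^\top q$. Thus $J(x_{k+1}-z)$ is the orthogonal
projection of $q$ onto the range of $J$, and
\begin{equation}\label{eq:proj}
\|J(x_{k+1}-z)\|\le\|q\|.
\end{equation}

We first bound the left side. By Lemma \ref{le:density} with $u=x/\|x\|$, the
rows of $J/(2\|x\|)$ satisfy the hypothesis of Lemma \ref{le:lower} with
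$d=n$. So, with probability at least $1-e^{-m/10}$,
\begin{equation}\label{eq:J}
\|Jv\|\ge\frac{\|Jv\|_1}{\sqrt m}\ge\frac{\sqrt m}4\|x\|\,\|v\|
\quad\text{for all }v.
\end{equation}
In particular, $J$ is injective on this event.

For the right side, write $\|q\|^2=\|h\|^4\sum_jE_j^2$ with independent
standard exponentials $E_j$. The variables $\xi_j=E_j^2-2$ have mean zero and
a finite fourth moment $\mu$, so
\[
\E\Big(\sum_j\xi_j\Big)^4=m\mu+3m(m-1)(\E\xi_1^2)^2\le3\mu m^2.
\]
By Markov's inequality, $\sum_j\xi_j\le m$ with probability at least
$1-3\mu/m^2$, and then
\begin{equation}\label{eq:q}
\|q\|\le\sqrt{3m}\,\|h\|^2.
\end{equation}

Inserting (\ref{eq:J}) and (\ref{eq:q}) into (\ref{eq:proj}) yields
\[
\|x_{k+1}-z\|\le\frac{4\sqrt3}{\|x\|}\|h\|^2\le\frac7{\|x\|}\|h\|^2,
\]
except with probability $e^{-m/10}+3\mu/m^2\le c/m^2$.
\end{IEEEproof}

\subsection{Proof of Proposition \ref{pr:complex}}
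\begin{IEEEproof}
Fix $x=x_k$ and give $\C^n$ the real inner product $\re(u^*v)$. As in
\cite{Huang}, we work in
\[
V=\{v\in\C^n:x^*v\in\R\},
\]
the orthogonal complement of $ix$, which has real dimension $2n-1$. Since
$J(ix)=0$, the least-norm minimizer of $\|Jv+F\|$ lies in $V$. Choose the
phase of $z$ so that $x^*z\ge0$. Then $h=x-z$ lies in $V$ and has norm
$\dist(x,z)$. Moreover, Lemma \ref{le:density} applies to $u=x/\|x\|$ and
every unit vector $v\in V$. The proof of Theorem \ref{th:main} now applies to
the matrix of $J|_V$ in an orthonormal basis of $V$, with $d=2n-1$ in Lemma
\ref{le:lower}.
\end{IEEEproof}

\end{document}
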